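\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sset}{\mathbf{S}}
\newcommand{\sS}{s\mathbf{S}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof that Bousfield-Segal spaces\\ are Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
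Bousfield-Segal spaces encode a homotopy-coherent division, much as Segal
spaces encode a composition. Stenzel proved that they are Segal spaces, and
more precisely that they are the Segal spaces whose arrows are all invertible.

We give a short proof of this theorem. Both conditions can be tested on the
fibres of the last face maps, and there the theorem reduces to the fact that a
morphism is invertible once it has a left inverse which itself has a left
inverse. We also recover the description of Bergner's model structure as a
localization and a colocalization of the model structure for Segal spaces.
\end{abstract}

\section{Introduction}

In \cite[Section 6]{bergner}, following unpublished notes of Bousfield, Bergner
considered a variant of Rezk's Segal spaces \cite{rezk}. An $n$-simplex of a
Segal space is determined up to homotopy by its consecutive edges $i\to i+1$. In
a \emph{Bousfield-Segal space} this role is played by the edges $0\to i$. The
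main theorem of Stenzel's paper \cite[Theorem 4.5]{stenzel} states that every
Bousfield-Segal space is a Segal space, so that Bergner's model structure
$(\sS,B)$ is a left Bousfield localization of Rezk's model structure $(\sS,S)$.
The purpose of this paper is to give a simpler proof.

The proof in \cite{stenzel} has four steps. A double induction trades the
Bousfield conditions for conditions on left horns. The nerve $I\Delta^n$ of the
free groupoid on $[n]$ is then built from $\Delta^n$ by attaching infinitely
many such horns. An automorphism of $I\Delta^2$ gives the Segal condition in
degree $2$, and a separate factorization gives it in higher degrees. A second
route is outlined in \cite[Remark 4.6]{stenzel}: one establishes coherent laws
for the division, builds from them a homotopy inverse to the second Segal map,
and again treats the higher degrees separately. For reduced simplicial spaces,
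Harpaz and Prasma \cite[Section 3.1.1]{hp} had earlier deduced the result from
Bousfield's delooping theorem. We know of no other proofs.

Our argument is closest to the second route, but we divide by one edge at a
time. Let $F(x)$ be the space of all edges with source $x$. Division by a fixed
edge $f\colon x\to y$ is a morphism
\[f_!\colon F(x)\to F(y),\qquad h\mapsto h/f,\]
in the ordinary homotopy category of spaces. The Segal conditions in all degrees
follow once every $f_!$ is invertible. But $f$ has a left inverse $g$, and
$g_!f_!=\id$. Since $g$ has a left inverse too, we finish as in the textbook
proof that a monoid with left inverses is a group. No cells are attached and no
homotopies are constructed.

The way in which we obtain $f_!$ from a diagram indexed by simplices is a
familiar one. It is the elementary part of the description of a simplicial set
as a localization of its category of simplices, due to Joyal
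\cite[Theorem 1.3]{stevenson}. We use neither that theorem nor any result of
\cite{stenzel}.

Section~\ref{secprelim} fixes notation and lists four standard facts.
Section~\ref{secfibres} restates the two conditions in terms of fibres, and
Section~\ref{secmain} proves the theorem. Section~\ref{secfurther} is not needed
for the theorem. It reproves the accompanying results of
\cite[Section 5]{stenzel} on invertible edges and on the colocalization, so that
the cell decomposition of $I\Delta^n$ is not needed there either. We do not
revisit the complete Bousfield-Segal spaces of \cite[Sections 6 and 7]{stenzel}.

\section{Preliminaries on bisimplicial sets}\label{secprelim}

Let $\Sset$ be the category of simplicial sets with the Kan-Quillen model
structure, and let $\sS$ be the category of bisimplicial sets. We regard
$X\in\sS$ as a simplicial object in $\Sset$ with columns $X_n=X_{n\bullet}$. For
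$A\in\Sset$, define $A\setminus X\in\Sset$ by
$(A\setminus X)_m=\Sset(A,X_{\bullet m})$. This construction takes colimits in
$A$ to limits, and $\Delta^n\setminus X=X_n$. We have
$A\setminus X=\Map(p_1^\ast A,X)$, where $p_1^\ast A$ has all rows equal to $A$
and $\Map$ is the enrichment of $\sS$ whose tensors and cotensors are formed
columnwise.

One calls $X$ \emph{$v$-fibrant}, or Reedy fibrant, if all maps
$X_n\to\partial\Delta^n\setminus X$ are Kan fibrations. We use the following
facts.

\begin{enumerate}[label=(F\arabic*)]
\item If $X$ is $v$-fibrant and $A\subseteq A'$, then
$A'\setminus X\to A\setminus X$ is a Kan fibration \cite[Proposition 2.5]{jt}.
So if it is a weak equivalence, it is surjective and all its pullbacks are weak
equivalences.
\item A map between two Kan fibrations over the same Kan complex is a weak
equivalence if and only if it is one on the fibres over each vertex (compare the
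long exact sequences).
\item A map in $\Sset$ is a weak equivalence if and only if it is invertible in
the homotopy category $\Ho(\Sset)$ \cite[Theorem 1.2.10]{hovey}.
\item The left Bousfield localization $\mathcal{L}_T$ of the Reedy model
structure on $\sS$ at a set $T$ of monomorphisms exists and is simplicial
\cite[Theorem 4.1.1]{hirschhorn}. Its cofibrations are the monomorphisms. Its
fibrant objects are the $v$-fibrant $Y$ for which $\Map(t,Y)$ is a weak
equivalence for all $t\in T$. Its weak equivalences are the maps $u$ for which
$\Map(u,Y)$ is a weak equivalence for all such $Y$. In particular, it is
determined by its fibrant objects.
\end{enumerate}

\section{Bousfield-Segal spaces and their fibres}\label{secfibres}

In this section we recall the two definitions and translate them into statements
about one and the same family of spaces.

For $n\geq1$, let $C_n\subseteq\Delta^n$ be the union of the edges $0\to i$, and
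let $\Sp_n\subseteq\Delta^n$ be the union of the edges $i\to i+1$. Restriction
gives the \emph{Bousfield maps} and the \emph{Segal maps}
\[\beta_n\colon X_n\to C_n\setminus X,\qquad
  \xi_n\colon X_n\to\Sp_n\setminus X.\]
Both $\beta_1$ and $\xi_1$ are the identity.

\begin{definition}
A $v$-fibrant bisimplicial set is a \emph{Bousfield-Segal space} if all
$\beta_n$ are weak equivalences, and a \emph{Segal space} if all $\xi_n$ are.
\end{definition}

These are the fibrant objects of the localizations $(\sS,B)$ and $(\sS,S)$ at
the sets $B=\{p_1^\ast C_n\to p_1^\ast\Delta^n\}_{n\geq2}$ and
$S=\{p_1^\ast\Sp_n\to p_1^\ast\Delta^n\}_{n\geq2}$, respectively.

Let $X$ be $v$-fibrant. By an \emph{$n$-simplex of $X$} we mean an element
$\sigma\in X_{n0}$. We write $\sigma_i$ for its vertices and
$\sigma_{ij}\colon\sigma_i\to\sigma_j$, $i\leq j$, for its edges. Thus
$\sigma_{ii}$ is the degenerate edge $1_{\sigma_i}$. Define
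\[F(\sigma):=\text{the fibre of }d_{n+1}\colon X_{n+1}\to X_n
  \text{ over }\sigma.\]
This is the space of ways to extend $\sigma$ by a new last vertex. A map
$\alpha\colon[m]\to[n]$ in $\Delta$ extends to $[m+1]\to[n+1]$ by
$m+1\mapsto n+1$, and so induces a restriction map
$F(\sigma)\to F(\alpha^\ast\sigma)$, strictly functorially in $\alpha$. In
particular, the vertices of $\sigma$ give maps
\[r_i^\sigma\colon F(\sigma)\to F(\sigma_i),\qquad 0\leq i\leq n,\]
which retain only the edge $i\to n+1$.

\begin{lemma}\label{lemfibres}
A $v$-fibrant bisimplicial set $X$ is
\begin{enumerate}[label=(\arabic*)]
\item a Bousfield-Segal space if and only if $r_0^\sigma$ is a weak equivalence
for all $n\geq 0$ and $\sigma\in X_{n0}$;
\item a Segal space if and only if $r_n^\sigma$ is a weak equivalence for all
$n\geq 0$ and $\sigma\in X_{n0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$ the map $r_0^\sigma$ is the identity, so let $n\geq1$. As $C_{n+1}$ is
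$C_n$ with the edge $0\to n+1$ attached at the vertex $0$, the map $\beta_{n+1}$
factors as
\[X_{n+1}\xrightarrow{\ \varphi_n\ }X_n\times_{X_0}X_1
  \xrightarrow{\ \beta_n\times\id\ }(C_n\setminus X)\times_{X_0}X_1.\]
The second map is a pullback of $\beta_n$. By (F1), 2-out-of-3 and induction,
all $\beta_n$ are weak equivalences if and only if all $\varphi_n$ are. Now
$\varphi_n$ is a map of Kan fibrations over $X_n$, and on the fibres over
$\sigma$ it is $r_0^\sigma$. So (1) follows from (F2). The proof of (2) is the
same, since $\Sp_{n+1}$ is $\Sp_n$ with the edge $n\to n+1$ attached at the
vertex $n$.
\end{proof}

\section{Bousfield-Segal spaces are Segal spaces}\label{secmain}

It remains to pass from the first vertex of a simplex to the last one, which we
do along the edge that joins them. Call an edge $g$ a \emph{left inverse} of
$f\colon x\to y$ if there is a $2$-simplex $\tau$ with
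\begin{equation}\label{eqleft}
\tau_{01}=f,\qquad\tau_{12}=g,\qquad\tau_{02}=1_x.
\end{equation}

\begin{theorem}[{\cite[Theorem 4.5]{stenzel}}]\label{thmmain}
If $X$ is a Bousfield-Segal space, then $X$ is a Segal space. Consequently
$(\sS,B)=\mathcal{L}_B(\sS,S)$.
\end{theorem}

\begin{proof}
We work in $\Ho(\Sset)$, where every $r_0^\sigma$ is invertible by
Lemma~\ref{lemfibres}(1). For an edge $f\colon x\to y$ put
\[f_!:=r_1^f\circ(r_0^f)^{-1}\colon F(x)\to F(y).\]
For every simplex $\sigma$ and all $i\leq j$, the diagram of restriction maps
\[\xymatrix@C=3.5pc{
 & F(\sigma)\ar[dl]_{r_i^\sigma}\ar[d]\ar[dr]^{r_j^\sigma} & \\
F(\sigma_i) & F(\sigma_{ij})\ar[l]^{r_0}\ar[r]_{r_1} & F(\sigma_j)
}\]
commutes, and therefore
\begin{equation}\label{eqtransport}
(\sigma_{ij})_!\circ r_i^\sigma=r_j^\sigma.
\end{equation}
When $\sigma$ is a vertex $x$, this reads $(1_x)_!=\id$.

Let $f\colon x\to y$ be any edge. Since $\beta_2$ is surjective, there is a
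$2$-simplex $\tau$ with $\tau_{01}=f$ and $\tau_{02}=1_x$. For the left inverse
$g:=\tau_{12}$, equation \eqref{eqtransport} gives
\[g_!\,f_!\,r_0^\tau=g_!\,r_1^\tau=r_2^\tau=(1_x)_!\,r_0^\tau=r_0^\tau,\]
and hence $g_!f_!=\id$. The same argument applied to $g$ shows that $g_!$ has a
left inverse. So $g_!$ has inverses on both sides, and $f_!=(g_!)^{-1}$ is
invertible.

It follows that $r_n^\sigma=(\sigma_{0n})_!\circ r_0^\sigma$ is invertible for
every $n$-simplex $\sigma$. By (F3) and Lemma~\ref{lemfibres}(2), $X$ is a Segal
space. Thus the localizations at $B$ and at $B\cup S$ have the same fibrant
objects, and they agree by (F4).
\end{proof}

\begin{remark}
Although the proof uses points, it also yields the theorem for a Reedy fibrant
simplicial object $X$ in any model category $\mathbb{M}$, as in
\cite[Remark 5.2]{stenzel}. For cofibrant $A$ there is a right Quillen functor
$H_A\colon\mathbb{M}\to\Sset$ with $\pi_0H_A(Z)\cong\Ho(\mathbb{M})(A,Z)$
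naturally in fibrant $Z$ \cite[Section 5.4]{hovey}. It preserves limits, Reedy
fibrancy and weak equivalences between fibrant objects. So if the Bousfield maps
of $X$ are weak equivalences, then each $H_A(X)$ is a Bousfield-Segal space, and
hence each $H_A(\xi_n)$ is a weak equivalence. By the Yoneda lemma in
$\Ho(\mathbb{M})$, so is $\xi_n$.
\end{remark}

\section{Further characterizations}\label{secfurther}

We now determine which Segal spaces are Bousfield-Segal spaces, by running the
proof of Theorem~\ref{thmmain} backwards, and then derive the colocalization.
The statements in this section, and the constructions of the core and of the
pair $(L,R)$, are due to Stenzel \cite[Sections 4 and 5]{stenzel}.

A Segal space $X$ has a homotopy category $\Ho(X)$ \cite[Section 5]{rezk}. Its
morphisms $x\to y$ are the components of the fibre $X_1(x,y)$ of
$X_1\to X_0\times X_0$, and $[\tau_{12}][\tau_{01}]=[\tau_{02}]$ for every
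$2$-simplex $\tau$. An edge $g$ is a left inverse of $f\colon x\to y$ exactly
when $[g][f]=[1_x]$. Indeed, given this equation, choose $\tau$ with
$\xi_2(\tau)=(f,g)$ and a path from $\tau_{02}$ to $1_x$ in $X_1(x,x)$. Lifting
this path along $X_2\to\partial\Delta^2\setminus X$, with $f$ and $g$ fixed,
gives a $2$-simplex as in \eqref{eqleft}.

\begin{proposition}\label{propchar}
For a Segal space $X$ the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $X$ is a Bousfield-Segal space.
\item $\beta_2$ is a weak equivalence.
\item Every edge of $X$ has a left inverse.
\item $\Ho(X)$ is a groupoid.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by surjectivity of $\beta_2$.
Conditions (3) and (4) are equivalent because a category is a groupoid if and
only if all its morphisms have left inverses.

Assume (3). By Lemma~\ref{lemfibres}(2) we can define
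$f^\ast:=r_0^f\circ(r_1^f)^{-1}$ in $\Ho(\Sset)$. As before,
$(\sigma_{ij})^\ast r_j^\sigma=r_i^\sigma$ and $(1_x)^\ast=\id$. For $\tau$ as
in \eqref{eqleft} we get $f^\ast g^\ast r_2^\tau=r_0^\tau=r_2^\tau$, and so
$f^\ast g^\ast=\id$. Likewise $g^\ast$ has a right inverse. Hence $g^\ast$ and
$f^\ast$ are invertible. So is $r_0^\sigma=(\sigma_{0n})^\ast r_n^\sigma$ for
every $n$-simplex $\sigma$, and (1) follows from Lemma~\ref{lemfibres}(1).
\end{proof}

Let $e_n\colon\Delta^n\to I\Delta^n$ be the inclusion into the nerve of the free
groupoid on $[n]$. A map $K\to I\Delta^n$ is the same as a function from the
vertices of $K$ to $\{0,\dots,n\}$. In \cite{stenzel} the next lemma comes from
a filtration of $I\Delta^n$ in which simplices are prefixed by the vertex $0$.
We replace the filtration by a retraction.

\begin{lemma}\label{lemretract}
If $X$ is a Bousfield-Segal space, then
$e_n\setminus X\colon I\Delta^n\setminus X\to X_n$ is an acyclic fibration for
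all $n\geq0$.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the class of monomorphisms $u$ for which $u\setminus X$ is
an acyclic fibration. It is closed under pushouts, transfinite compositions and
retracts. Write $K^\triangleleft=\Delta^0\star K$ for the cone on $K$, and
$\delta_m$ for the inclusion $\partial\Delta^m\subset\Delta^m$. The cone
preserves monomorphisms and connected colimits. So if $u\colon K\to K'$ is a
monomorphism which is bijective on vertices, then
$u^\triangleleft\in\mathcal{A}$ as soon as $\delta_m^\triangleleft\in\mathcal{A}$
for $1\leq m\leq\dim K'$.

We show that $\delta_m^\triangleleft\in\mathcal{A}$ by induction on $m\geq1$. If
$V$ is the set of vertices of $\Delta^m$, the inclusion
$C_{m+1}\subset\Delta^{m+1}$ is the composite
\[V^\triangleleft\longrightarrow(\partial\Delta^m)^\triangleleft
  \longrightarrow(\Delta^m)^\triangleleft.\]
The composite is in $\mathcal{A}$ by hypothesis and the first map is in
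$\mathcal{A}$ by induction. By 2-out-of-3, so is the second.

Hence $e_n^\triangleleft\in\mathcal{A}$. Sending the cone point to $0$ defines a
retraction $(I\Delta^n)^\triangleleft\to I\Delta^n$ which carries
$(\Delta^n)^\triangleleft$ into $\Delta^n$. So $e_n$ is a retract of
$e_n^\triangleleft$, and $e_n\in\mathcal{A}$.
\end{proof}

\begin{corollary}
The model structure $(\sS,B)$ is the left Bousfield localization of $(\sS,S)$ at
the single map $p_1^\ast C_2\to p_1^\ast\Delta^2$, and also at the single map
$p_1^\ast e_1$.
\end{corollary}

\begin{proof}
By (F4) it suffices to compare fibrant objects. Proposition~\ref{propchar} does
this for the first map. For the second, one direction is Lemma~\ref{lemretract}.
Conversely, let $X$ be a Segal space for which $e_1\setminus X$ is acyclic. Then
every edge $f$ extends to a map $I\Delta^1\to X_{\bullet0}$, and the image of
the $2$-simplex $(0,1,0)$ provides a left inverse of $f$. So
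Proposition~\ref{propchar} applies.
\end{proof}

In a Segal space $Y$, the edges which are invertible in $\Ho(Y)$ are the
vertices of a union of components of $Y_1$ \cite[Section 5]{rezk}. Hence the
$n$-simplices all of whose edges are invertible span a union of components
$\Core(Y)_n\subseteq Y_n$. These form a bisimplicial subset
$\Core(Y)\subseteq Y$.

\begin{lemma}\label{lemcore}
If $Y$ is a Segal space, then $\Core(Y)$ is a Bousfield-Segal space, and
$\Map(X,\Core(Y))=\Map(X,Y)$ for every Bousfield-Segal space $X$.
\end{lemma}

\begin{proof}
Each $A\setminus\Core(Y)$ is a union of components of $A\setminus Y$, so
$\Core(Y)$ is $v$-fibrant. Its Segal maps are pullbacks of those of $Y$, because
isomorphisms compose. If $f$ is invertible, it has a left inverse in $Y$, and
the $2$-simplex \eqref{eqleft} lies in $\Core(Y)$. So $\Core(Y)$ is a
Bousfield-Segal space by Proposition~\ref{propchar}.

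Since $\Ho(X)$ is a groupoid, every map $X\to Y$ lands in $\Core(Y)$. Thus
$\Map(X,\Core(Y))$ is a union of components of $\Map(X,Y)$ which contains every
vertex.
\end{proof}

Let $k_!\colon\Sset\to\Sset$ be the colimit-preserving functor with
$k_!\Delta^n=I\Delta^n$. It is left Quillen from the Kan-Quillen to the Joyal
model structure \cite[Theorem 1.19]{jt}; we use only that it preserves
monomorphisms. Let $L\colon\sS\to\sS$ apply $k_!$ to each row. Its right adjoint
is given by $(RY)_n=I\Delta^n\setminus Y$, and $\Map(LX,Y)\cong\Map(X,RY)$
because $R$ commutes with cotensors. The maps $e_n$ induce a natural map
$RY\to Y$, which corresponds to a natural map $X\to LX$.

\begin{theorem}
The adjunction $L\colon(\sS,B)\rightleftarrows(\sS,S)\colon R$ is a homotopy
colocalization, that is, a Quillen pair whose left derived functor is fully
faithful. For every Segal space $Y$, the map $RY\to Y$ factors through a
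columnwise weak equivalence $RY\to\Core(Y)$. For every Bousfield-Segal space
$X$, the map $X\to LX$ is a weak equivalence in $(\sS,S)$.
\end{theorem}

\begin{proof}
Let $Y$ be a Segal space. Each $p_1^\ast I\Delta^n$ has discrete columns and
bijective Bousfield maps, so it is a Bousfield-Segal space. Hence
$RY=R\,\Core(Y)$ by Lemma~\ref{lemcore}, and $RY\to\Core(Y)$ is a columnwise
weak equivalence by Lemma~\ref{lemretract}. Moreover $RY$ is $v$-fibrant by
(F1), since $A\setminus RY=k_!A\setminus Y$. So $RY$ is a Bousfield-Segal space.

By (F4) and the isomorphism $\Map(Lu,Y)\cong\Map(u,RY)$, the functor $L$ takes
weak equivalences $u$ of $(\sS,B)$ to weak equivalences of $(\sS,S)$. It
preserves monomorphisms, and so it is left Quillen.

If $X$ is a Bousfield-Segal space, then for every Segal space $Y$ the map
\[\Map(LX,Y)\cong\Map(X,RY)\longrightarrow\Map(X,\Core(Y))=\Map(X,Y)\]
is a weak equivalence. So $X\to LX$ is a weak equivalence in $(\sS,S)$. On
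Bousfield-Segal spaces, the left derived functor of $L$ is therefore isomorphic
to the inclusion into Segal spaces given by Theorem~\ref{thmmain}. This
inclusion is fully faithful, since in both homotopy categories the morphisms
between fibrant objects are given by $\pi_0\Map$.
\end{proof}

\end{document}
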